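\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\title{Minimizing stochastic Lagrangian paths and classical solutions of the Navier-Stokes equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\cE{\mathcal{E}}
\def\cA{\mathcal{A}}
\def\Ric{\mathrm{Ric}}
\def\div{\mathrm{div}}
\def\Def{\mathrm{Def}}
\newcommand{\ee}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\fin}{\hfill$\blacksquare$\medskip}

\begin{document}
\maketitle

\begin{abstract}
\it Arnaudon, Cruzeiro and Fang showed that the critical points of the kinetic energy of incompressible semimartingales on a compact Riemannian manifold are measure-valued solutions of the Navier-Stokes equation. We obtain a variational principle for minimizers and classical solutions. On every compact manifold, a minimizer exists if and only if the final configuration has finite entropy. If the dimension is at most three, or if viscosity times duration exceeds a constant depending only on the manifold, the pressure of the minimizer is smooth, with interior bounds independent of the final configuration. In these cases an incompressible path is locally minimizing if and only if its backward velocities solve the Navier-Stokes momentum equation classically.\rm
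\end{abstract}

\section{\bf Introduction}\label{s1}

\quad On a compact Riemannian manifold $M$ without boundary, the velocity of a perfect incompressible fluid obeys Euler's equation
\begin{equation}\label{euler}
\partial_tu+\nabla_uu=-\nabla p,\qquad \div\, u=0 .
\end{equation}
Arnold \cite{Arnold} observed that the flow of $u$ is a geodesic for the $L^2$ metric on the group of volume preserving diffeomorphisms. Brenier \cite{Br89,Br99} relaxed the problem of joining two configurations by such a geodesic. He minimized the mean kinetic energy over probability measures on paths, whose time marginals are the normalized volume $dx$ and whose endpoints have a given joint law $\eta$, the {\it final configuration}. The minimizers solve \eqref{euler} in the measure-valued sense of DiPerna and Majda. On the torus their pressure lies in $L^2_{\rm loc}(]0,T[;BV)$, by a theorem of Ambrosio and Figalli \cite{AF}.

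\vskip 2mm
For a fluid of viscosity $\nu>0$, two Laplacians on vector fields are in use: the de Rham-Hodge operator $\square=-\Delta+\Ric$, and the operator $\hat\square=2\Def^*\Def$ of Ebin and Marsden \cite{EM}, which equals $-\Delta-\Ric$ on divergence free fields. Arnaudon, Cruzeiro and Fang \cite{ACF} carried Brenier's idea over to a class ${\mathcal S}_\nu$ of incompressible semimartingales $\xi$, with the energy
\begin{equation}\label{energy}
S(\xi)={1\over2}\,\E\int_0^T|D_t\xi|^2\,dt,
\end{equation}
where $D_t\xi$ is the drift. Their main result (Theorem 2.10 there) is that $\xi$ is critical for $S$, under composition with volume preserving diffeomorphisms, if and only if its drift is a DiPerna-Majda solution of the Navier-Stokes equation written with $\hat\square$. They also proved that $S$ has a minimizer with final configuration $\eta$, provided some competitor has finite energy. Their perturbations change the quadratic variation and so leave ${\mathcal S}_\nu$ in general. The criterion therefore gives no equation for the minimizers.

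\vskip 2mm
The minimization problem has since been studied as an entropy problem, under the name of Br\"odinger or Brenier-Schr\"odinger problem. Arnaudon, Cruzeiro, L\'eonard and Zambrini \cite{ACLZ} proved that on the torus it has a solution exactly when $\eta$ has finite entropy. Garc\'ia-Zelada and Huguet \cite{GZH} extended this to homogeneous spaces and their quotients by reflection groups. Both papers show that, {\it if the minimizer is assumed to have a regular pressure}, then its backward velocity given the final position solves
\begin{equation}\label{NS}
\partial_tu+\nabla_uu+\nu\,\square u=-\nabla p;
\end{equation}
see \cite{HH} for jump processes. The regularity of the pressure was left open in \cite{ACLZ}. Baradat \cite{Bar} proved that on the torus the pressure exists as a distribution, and Baradat and L\'eonard \cite{BL} wrote the density of the minimizer in terms of an additive functional. The recent work \cite{CP}, on a related problem, also obtains its multipliers in dual spaces. To our knowledge it was not known that the pressure is a function, even on the flat two-dimensional torus.

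\vskip 2mm
The main result of this paper (Theorems \ref{main} and \ref{equiv}) can be summarized as follows. {\it Suppose that $\dim M\le3$, or that $\nu T$ exceeds a constant $T_0(M)$. Then the pressure of every minimizer is $C^\infty$ on $]0,T[\times M$, with interior bounds which do not depend on $\eta$, and its backward velocities are classical solutions of \eqref{NS}. Conversely, \eqref{NS} characterizes the paths which are minimizing on all compact subintervals of $]0,T[$.} Such paths exist for every $\eta$, including the graph of a measure preserving map (Theorem \ref{anyeta}). We also show that finite entropy of $\eta$ is necessary and sufficient for the existence of a minimizer on every compact manifold, in any dimension (Theorem \ref{exist}).

\vskip 2mm
As in \cite{ACLZ,GZH}, the divergence free condition holds for the mean of the backward velocities and not for each of them. The relation with the DiPerna-Majda equation of \cite{ACF} is given in Remark \ref{DM}. We do not settle the regularity when $\dim M\geq4$ and $\nu T<T_0(M)$.

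\vskip 2mm
Several ingredients come from earlier work. The decomposition into phases and the use of second order energy estimates go back to \cite{Br99}; for the viscous problem see \cite{BM}. Formula \eqref{press} is that of \cite{Bar}. We adapt the methods of Nash \cite{Nash} and Moser \cite{Moser}, which were extended to critical divergence free drifts in \cite{NU,SSSZ}, and we measure positive kernels by cross ratios, following Birkhoff \cite{Bir}. Proposition \ref{reg} was suggested by an analogy with harmonic maps into a hemisphere \cite{HKW}.

\vskip 2mm
Section \ref{s2} treats existence. In Section \ref{s3} we show that the pressure is controlled as soon as the phases are comparable to one another, and we deduce that smooth minimizers are dense. In Section \ref{s4} we prove that the phases are indeed comparable, uniformly in $\eta$. Section \ref{s5} contains the main theorems.

\section{\bf Generalized stochastic paths of finite energy}\label{s2}

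From now on $M$ is a connected compact Riemannian manifold of dimension $d$, without boundary. Following \cite{ACF}, ${\mathcal S}_\nu$ is the set of continuous $M$-valued semimartingales $(\xi_t)_{0\le t\le T}$, on any filtered probability space, with two properties. Each $\xi_t$ has law $dx$, and there is an adapted process $D_t\xi\in T_{\xi_t}M$ such that
$$f(\xi_t)-\int_0^t\bigl(\nu\Delta f(\xi_s)+D_s\xi\cdot\nabla f(\xi_s)\bigr)ds$$
is a local martingale for every $f\in C^2(M)$. The final configuration of $\xi$ is the law of $(\xi_0,\xi_T)$. The letter $\eta$ always denotes a probability measure on $M\times M$ with both marginals equal to $dx$.

\vskip 2mm
Let $X_t$ be the canonical process. For a law $P$ on paths, $P_{s,t}$ is the law of $(X_s,X_t)$ and $P_{[s,t]}$ is the restriction of $P$ to the time interval $[s,t]$. We call $P$ {\it incompressible} if every $X_t$ has law $dx$. Let $R^x$ be the Brownian motion with generator $\nu\Delta$ started at $x$, let $\Gamma_t$ be its heat kernel, and put $R=\int R^xdx$. Relative entropy is denoted by $H$.

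We use Girsanov's theorem under a finite entropy condition (\cite{Leo}, and Section 4 of \cite{GZH} for manifolds). If $\xi\in{\mathcal S}_\nu$ has law $P$, then
\begin{equation}\label{girs}
2\nu H(P|R)\le S(\xi).
\end{equation}
If $P$ is incompressible and $H(P|R)<\infty$, then the canonical process belongs to ${\mathcal S}_\nu$ and gives equality in \eqref{girs}. By Jensen's inequality, equality for a general $\xi$ of finite energy means that $D_t\xi$ is adapted to the filtration of $\xi$. Minimizing $S$ is thus the same as minimizing $H(\cdot|R)$ over incompressible laws.

\begin{prop}\label{forget}
Let $\ell>0$. For every $\tau\ge\ell$ there are laws $Q^x$, $x\in M$, on $C([0,\tau],M)$ with the following properties. Under $Q^x$ we have $X_0=x$ and $X_\tau$ has law $dx$; the law $\int Q^xdx$ is incompressible; and $H(Q^x|R^x)\le C(M,\nu,\ell)$.
\end{prop}

\pf Choose a smooth $\chi:\R\to[0,1]$, equal to $1$ for $t\le\ell/2$ and to $0$ for $t\geq\ell$. Put
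$$\sigma^x_t=1+\chi(t)\bigl(\Gamma_t(x,\cdot)-1\bigr),\qquad
\beta^x_t=-{\chi'(t)\over\sigma^x_t}\,\nabla\Delta^{-1}\bigl(\Gamma_t(x,\cdot)-1\bigr).$$
The field $\beta^x$ vanishes for $t\notin[\ell/2,\ell]$. It is smooth and bounded uniformly in $x$, because $\Gamma_t$ is smooth and positive. Moreover $\partial_t\sigma^x=\nu\Delta\sigma^x-\div(\sigma^x\beta^x)$. Hence the diffusion $Q^x$ started at $x$ with generator $\nu\Delta+\beta^x\cdot\nabla$ has marginals $\sigma_t^x$. Since $\int\sigma_t^xdx=1$, $\sigma^x_\tau=1$ and $H(Q^x|R^x)\le\ell\|\beta^x\|_\infty^2/4\nu$, the result follows. \fin

We can now remove the homogeneity assumption from the existence theorems of \cite{ACLZ,GZH}. The gluing at a uniformly distributed midpoint is taken from those papers, with $Q^x$ in place of Brownian bridges.

\begin{thm}\label{exist}
There is $\xi\in{\mathcal S}_\nu$ of finite energy with final configuration $\eta$ if and only if $H(\eta|dx\otimes dy)<\infty$. In that case $S$ attains its minimum among such semimartingales, and all minimizers have the same law.
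\end{thm}

\pf We have $H(P_{0,T}|R_{0,T})\le H(P|R)$, and $R_{0,T}$ has a bounded density. This gives the necessity.

Conversely, take $Q^x$ from Proposition \ref{forget} with $\tau=T/2$. Let $Z_1$ be the density $dQ^{X_0}/dR^{X_0}$ evaluated on $(X_t)_{t\le T/2}$, and let $Z_2$ be the same functional of $(X_{T-t})_{t\le T/2}$. Under $Z_1Z_2R$ these two half paths have law $\int Q^xdx$ and are independent given $X_{T/2}$. In particular $X_0,X_{T/2},X_T$ are independent and uniform. Given $(X_0,X_T)=(x,y)$, the two halves have laws $Q^x$ and $Q^y$. Identifying $\eta$ with its density, we see that $P=\eta(X_0,X_T)Z_1Z_2R$ is incompressible, that $P_{0,T}=\eta$, and that
$$H(P|R)=H(\eta|dx\otimes dy)+2\int_MH(Q^x|R^x)\,dx<\infty.$$
The constraints define a weakly closed convex set, and the entropy is strictly convex with weakly compact sublevel sets. This gives a unique minimizing law. \fin

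\section{\bf Smooth paths and their pressure}\label{s3}

In this section and the next one we take $\nu=1$. The time change $t\mapsto\nu t$ reduces the general case to this one, with $T$ replaced by $\nu T$.

\begin{definition}
A {\it smooth path} is an incompressible law $P$ such that
\begin{equation}\label{gibbs}
{dP\over dR}=F(X_0,X_T)\exp\Bigl(\int_0^TV(t,X_t)\,dt\Bigr),
\end{equation}
where $F\in C^\infty(M\times M)$ is positive, $V\in C^\infty([0,T]\times M)$ and $\int_MV(t,x)dx=0$. Its pressure is $2V$.
\end{definition}

If $Q$ is incompressible, then $\E_Q\int_0^TV(t,X_t)dt=0$, so that
\begin{equation}\label{pyth}
H(Q|R)=H(Q|P)+\int\log F\,dQ_{0,T}.
\end{equation}
A smooth path is therefore the minimizer for its own final configuration.

Fix a smooth path. We call {\it forward} and {\it backward solutions} the positive solutions of
$$\partial_tf=\Delta f+Vf\qquad\hbox{and}\qquad-\partial_tg=\Delta g+Vg$$
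respectively. Let $K(s,x;t,y)$, $s<t$, be the Feynman-Kac kernel. It is a backward solution in $(s,x)$ and a forward solution in $(t,y)$. The restriction $P_{[s,t]}$ has the form \eqref{gibbs} with a smooth positive function $F_{s,t}$, and $P_{s,t}$ has density $F_{s,t}\,K(s,\cdot\,;t,\cdot)$.

\begin{definition}
A {\it decomposition} on an open interval $J$ consists of a probability measure $m$ on a compact set $\cA$, and of forward and backward solutions $f^a,g^a$ on $J\times M$, continuous in $a\in\cA$ together with their derivatives, such that
$$\int_\cA f^ag^a\,m(da)=1.$$
We put $\rho^a=f^ag^a$, $\varphi^a=\log f^a$ and $\psi^a=\log g^a$. For a family $Z=(Z^a)$ we write $\av Z=\int Z^am(da)$ and $\cE(Z)=\av{\rho Z}$.
\end{definition}

We may multiply $f^a$ and $g^a$ by positive constants depending on $a$ and compensate in $m$. This {\it rescaling} does not change $\cE$. The main example is the {\it bridge decomposition} on $]s,t[$, given by $\cA=M\times M$, $m=P_{s,t}$ and
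$$f^{(x,y)}={K(s,x;\cdot,\cdot)\over K(s,x;t,y)},\qquad g^{(x,y)}=K(\cdot,\cdot\,;t,y).$$
Here $\rho^{(x,y)}(r,\cdot)$ is the density of $X_r$ given $(X_s,X_t)=(x,y)$. For any decomposition we set
$$u=\cE(\nabla\psi),\qquad e=\cE\bigl(|\nabla\varphi|^2+|\nabla\psi|^2\bigr),$$
$$w^4=\cE\bigl(|\nabla\varphi|^4+|\nabla\psi|^4\bigr),\qquad
\kappa=\cE\bigl(|\nabla^2\varphi|^2+|\nabla^2\psi|^2\bigr).$$

\begin{prop}\label{ident}
We have $\cE(\nabla\varphi)=-u$, $\div\,u=0$ and
\begin{equation}\label{press}
\Delta V=\div\,\div\;\cE(\nabla\varphi\otimes\nabla\psi+\nabla\psi\otimes\nabla\varphi).
\end{equation}
For every function $\zeta\ge0$ which is Lipschitz in time and smooth in space,
\begin{equation}\label{boch}
\begin{split}
{d\over dt}\int\zeta\,\cE|\nabla\psi|^2\ge\int\zeta\,\cE|\nabla^2\psi|^2
&-C\int\Bigl(\zeta+|\partial_t\zeta|+|\Delta\zeta|+{|\nabla\zeta|^2\over\zeta}\Bigr)e\\
&-C\int|\nabla\zeta|\bigl(w^3+|V|w\bigr),
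\end{split}
\end{equation}
where $C=C(M)$. The same holds for $\varphi$, with $-d/dt$ in place of $d/dt$.
\end{prop}

\pf Differentiating $\av{fg}=1$ in space gives the first identity. Differentiating it in time gives $0=\av{g\Delta f-f\Delta g}=-2\,\div\,u$. Next, $\partial_tu+\nabla V=\av{\Delta f\,\nabla g-f\nabla\Delta g}$ and
$$\div(\nabla f\otimes\nabla g+\nabla g\otimes\nabla f)=\Delta f\,\nabla g-f\nabla\Delta g+\nabla\,\div(f\nabla g).$$
Since $\av{f\nabla g}=u$, we get \eqref{press} by averaging and taking the divergence.

Let $L^a=\partial_t+\Delta+2\nabla\psi^a\cdot\nabla$. For every function $Z$ we have ${d\over dt}\int\rho^aZ=\int\rho^aL^aZ$. By Bochner's formula,
$$L^a|\nabla\psi^a|^2=2|\nabla^2\psi^a|^2+2\Ric(\nabla\psi^a,\nabla\psi^a)-2\nabla V\cdot\nabla\psi^a.$$
Take $Z=\zeta|\nabla\psi^a|^2$ and integrate in $a$. The pressure term is $-2\int\zeta\nabla V\cdot u=2\int Vu\cdot\nabla\zeta$. The cross term $2\nabla\zeta\cdot\nabla|\nabla\psi|^2$ is bounded in absolute value by $\zeta|\nabla^2\psi|^2+4|\nabla\psi|^2|\nabla\zeta|^2/\zeta$. This gives \eqref{boch}. Time reversal exchanges $\varphi$ and $\psi$. \fin

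The next estimates hold for all smooth paths with the same constants. Put
$$I(s,t)=\iint\log K(s,x;t,y)\,dxdy.$$

\begin{prop}\label{univ}
Let $t-s\ge\ell>0$. With constants depending only on $M$ and $\ell$:

{\rm(i)} $I(s,t)\ge-C$ and $\int\log K(s,\cdot\,;t,\cdot)\,dP_{s,t}\le C$. If $t\le T-\ell$, then also $I(s,t)\le C$.

{\rm(ii)} For every decomposition on $]s,t[$ and $0<\tau\le\ell/4$,
$$\int_{s+\tau}^{t-\tau}\!\!\int_Me\le C\tau^{-1/3},\qquad\int_{s+\tau}^{t-\tau}\!\!\int_M\kappa\le C\tau^{-4/3}.$$
\end{prop}

\pf (i) For Brownian motion started at $x$ at time $s$, the variable $\exp(\int_s^tV(r,X_r)dr)/K(s,x;t,X_t)$ has mean $1$. The entropy inequality, applied to the law $Q^x$ of Proposition \ref{forget} shifted to $[s,t]$, gives
$$\E_{Q^x}\int_s^tV(r,X_r)\,dr-\int\log K(s,x;t,y)\,dy\le C.$$
Integrating in $x$ removes the first term, so $I(s,t)\geq -C$. Next,
$$\int\log F_{s,t}\,dP_{s,t}=H(P_{[s,t]}|R_{[s,t]})\ge H(P_{s,t}|R_{s,t})=\int\log{F_{s,t}K\over\Gamma_{t-s}}\,dP_{s,t},$$
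so $\int\log K\,dP_{s,t}\le\log\max\Gamma_{t-s}\le C$. Finally, for $s<r<t'$, the Chapman-Kolmogorov equation and Jensen's inequality give
\begin{equation}\label{jensen}
\log K(s,x;t',y)\ge\int\log K(s,x;r,z)\,dz+\int\log K(r,z;t',y)\,dz.
\end{equation}
Take $r=t$ and $t'=t+\ell$, and integrate against $P_{s,t'}$. We obtain $I(s,t)+I(t,t+\ell)\le C$, hence $I(s,t)\le C$.

\vskip 1mm
(ii) Rescale so that $\int\rho^adx=1$, and let ${\rm Ent}(r)=\int\cE(\log\rho)(r,x)\,dx$. Put $s'=s+\tau$ and $t'=t-\tau$. By Jensen's inequality,
$$\psi^a(s',x)\ge\int\rho^a(t',y)\bigl[\log K(s',x;t',y)+\psi^a(t',y)-\log\rho^a(t',y)\bigr]dy.$$
Insert \eqref{jensen} at the midpoint of $[s',t']$ and integrate against $\rho^a(s',x)\,dx\,m(da)$. Since $\av\rho=1$, part (i) yields
$$\int\cE(\psi)(t')-\int\cE(\psi)(s')\le{\rm Ent}(t')+C.$$
As $L^a\psi^a=|\nabla\psi^a|^2-V$, the left side equals $\int_{s'}^{t'}\!\int\cE|\nabla\psi|^2$. Symmetrically, $\int_{s'}^{t'}\!\int\cE|\nabla\varphi|^2\le{\rm Ent}(s')+C$.

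The inequalities of Jensen and Sobolev give $\int\rho^a\log\rho^a\le C\log(C\|\sqrt{\rho^a}\|_{H^1}^2)$. Hence ${\rm Ent}(r)\le C(1+\int e(r))^{1/4}$. Therefore the nonincreasing function $\Phi(\tau)=\int_{s+\tau}^{t-\tau}\!\int e$ satisfies $\Phi\le C(1+|\Phi'|)^{1/4}$. If $\Phi(\tau)\ge2C$, then $(\Phi^{-3})'\ge c>0$ on $]0,\tau]$, and so $\Phi(\tau)\le(c\tau)^{-1/3}$. This proves the first bound. The second follows from \eqref{boch}, with $\zeta$ a cutoff depending on time only. \fin

We need a H\"older estimate for critical drifts. The drift is not divergence free; instead, the adjoint equation has a solution bounded above and below.

\begin{prop}\label{holder}
Let $\sigma$ and $b$ be smooth on $J\times M$. Assume that $\Lambda^{-1}\le\sigma\le\Lambda$, that $\partial_t\sigma+\Delta\sigma=\div(\sigma b)$, and that
$$\int_{B(x,r)}|b(t,\cdot)|^2\le\Lambda r^{d-2}\qquad(t\in J,\ x\in M,\ r\le1).$$
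There is $\alpha=\alpha(M,\Lambda)\in\,]0,1[$ such that every solution of $\partial_tk=\Delta k+b\cdot\nabla k$ with $|k|\le\Lambda$ satisfies $\|k(t)\|_{C^\alpha(M)}\le C(M,\Lambda,\delta)$ whenever $[t-\delta,t]\subset J$.
\end{prop}

\pf The hypotheses are invariant under parabolic scaling. We blow up a small cylinder to $U_4$, where $U_j=\,]-j^2,0]\times B_j$. It suffices to show that the oscillation of $k$ on $U_1$ is at most $1-\ee$ times its oscillation on $U_4$, for some $\ee=\ee(M,\Lambda)>0$. Put $L=\partial_t-\Delta-b\cdot\nabla$, so that ${d\over dt}\int\sigma Z=\int\sigma LZ$.

Let $v>0$ be smooth with $Lv\le0$, and let $\zeta$ be a cutoff. Then
$${d\over dt}\int\sigma\zeta^2v^2+2\int\sigma\zeta^2|\nabla v|^2\le\int\sigma\bigl(v^2L\zeta^2-2\nabla\zeta^2\cdot\nabla v^2\bigr).$$
The measure $|b|\,dx$ gives mass at most $Cr^{d-1}$ to balls of radius $r$. By the trace inequality of Meyers and Ziemer \cite{MZ}, this implies $\int|b||Z|\le C\int|\nabla Z|$ for compactly supported $Z$. So the drift term is at most
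$$C\|\nabla\zeta\|_\infty\int|\nabla(\zeta v^2)|\le{1\over2}\int\sigma\zeta^2|\nabla v|^2+C\|\nabla\zeta\|_\infty^2\int_{{\rm supp}\,\zeta}v^2 .$$
We thus have the usual Caccioppoli inequality for $v$ and all its powers $v^j$, $j\geq1$. Moser's iteration \cite{Moser} gives
\begin{equation}\label{moser}
\sup_{U_1}v\le C\|v\|_{L^2(U_2)}.
\end{equation}

Now suppose $0\le k\le1$ on $U_4$. Replacing $k$ by $1-k$ if necessary, assume that $k\ge1/2$ on half of $]-16,-4[\times B_3$. For $\ee\le1/2$ put $N=\log(2/\ee)$ and $v=\log(2/(k+\ee))$. Then $0<v\le N$ and $Lv=-|\nabla v|^2$. For a cutoff $\zeta$ independent of time,
\begin{equation}\label{logest}
{d\over dt}\int\sigma\zeta^2v=-\int\sigma\zeta^2|\nabla v|^2+\int\sigma vL\zeta^2-2\int\sigma\nabla\zeta^2\cdot\nabla v.
\end{equation}
Taking $\zeta=1$ on $B_3$, with support in $B_4$, we get $\int_{-16}^0\int_{B_3}|\nabla v|^2\le CN$.

Next take $\zeta=1$ on $B_2$, with support in $B_3$, and let $\mu(t)=\int\sigma\zeta^2v/\int\sigma\zeta^2$. Poincar\'e's inequality gives $\|v-\mu\|_{L^2(B_3)}\le C\|\nabla v\|_{L^2(B_3)}$. By \eqref{logest} and the $L^2$ bound on $b$,
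$$\mu'\int\sigma\zeta^2\le\int\sigma(v-\mu)L\zeta^2-2\int\sigma\nabla\zeta^2\cdot\nabla v\le C\|\nabla v\|_{L^2(B_3)}.$$
For a third of the times $s\in\,]-16,-4[$, we have $v(s)\le\log4$ on a quarter of $B_3$. At one of these times $\|\nabla v(s)\|_{L^2(B_3)}\le C\sqrt N$, and so $\mu(s)\le C\sqrt N$. It follows that $\mu\le C\sqrt N$ on $]-4,0]$, and that $\|v\|_{L^2(U_2)}\le C\sqrt N$. By \eqref{moser}, $v\le C\sqrt N\le N/2$ on $U_1$ if $\ee$ is small. Then $k\ge\sqrt{2\ee}-\ee\ge\ee$ on $U_1$. \fin

Let $\Pi=\nabla\Delta^{-1}\div$ be the projection onto gradient fields. Given a decomposition, put
$$h^a={g^a\over\av g},\quad k^a={f^a\over\av f},\quad\sigma=\av f\av g,\quad b=2\nabla\log\av g,\quad b^*=2\nabla\log\av f.$$
Since $\Pi u=0$, these functions solve a closed system in which $V$ does not appear:
\begin{equation}\label{syst}
\left\{\begin{aligned}
&\partial_th^a+\Delta h^a+b\cdot\nabla h^a=0,&&b=-2\Pi\bigl(\sigma\av{k\nabla h}\bigr),\\
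&\partial_tk^a-\Delta k^a-b^*\cdot\nabla k^a=0,\quad&&b^*=-2\Pi\bigl(\sigma\av{h\nabla k}\bigr),\qquad\sigma=1/\av{hk}.
\end{aligned}\right.
\end{equation}
Moreover,
\begin{equation}\label{sigma}
b+b^*=2\nabla\log\sigma,\qquad\partial_t\sigma=\Delta\sigma-\div(\sigma b)=-\Delta\sigma+\div(\sigma b^*).
\end{equation}

\begin{prop}\label{reg}
Consider a decomposition on $J$ such that $f^a\le\Lambda f^{a'}$ and $g^a\le\Lambda g^{a'}$ for all $a,a'\in\cA$. At times whose distance to the ends of $J$ is at least $\delta$, the functions $h^a,k^a,b,b^*,\nabla\varphi^a,\nabla\psi^a,V$ and all their derivatives are bounded. The bounds depend only on $M$, $\Lambda$, $\delta$ and the order of the derivative.
\end{prop}

\pf The functions $h^a,k^a,\sigma,\rho^a$ lie between $\Lambda^{-2}$ and $\Lambda^2$. We may assume $\delta\le1$.

\vskip 1mm
{\it Step 1: a Morrey bound.} Fix $x_0\in M$, $r\le1$, and a time $t_0$ at distance at least $\delta/2$ from the ends of $J$. Let $\chi(t)\in[0,1]$ be a cutoff supported in $]t_0-\delta/2,t_0+\delta/2[$, with $\chi(t_0)=1$. With an isometric embedding $\iota$ of $M$ in a Euclidean space, put
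$$\varrho^2=r^2+|t-t_0|+|\iota(x)-\iota(x_0)|^2,\qquad\zeta=\chi^4\varrho^{1-d},$$
$$W=\iint\zeta w^4,\qquad N=\int_{{\rm supp}\,\chi}\int_M\varrho^{-3-d}\le{C\over r}.$$
For fixed $t$, the weight $\varrho^{1-d}$ has a Muckenhoupt $A_1$ constant bounded independently of $t,x_0,r$. Calder\'on-Zygmund operators, such as $\Pi$ and $\Delta^{-1}\div\,\div$, are therefore uniformly bounded on $L^q(\varrho^{1-d}dx)$ for each $1<q<\infty$ \cite{CF}. In particular \eqref{press} gives $\iint\zeta V^2\le CW$. We also have
$$|\nabla\zeta|\le C\zeta/\varrho,\qquad\zeta+|\partial_t\zeta|+|\Delta\zeta|+|\nabla\zeta|^2/\zeta\le C\chi^2\varrho^{-1-d}.$$
Integrating \eqref{boch} and its analogue for $\varphi$, and using H\"older's inequality, we get
\begin{equation}\label{m1}
\int\zeta e\,\Big|_{t=t_0}+\iint\zeta\kappa\le C\bigl(W^{1/2}N^{1/2}+W^{3/4}N^{1/4}\bigr).
\end{equation}

To bound $W$, let $Y=\psi^a-\psi^{a'}$, so that $|Y|\le\log\Lambda$. From the identity $\int\zeta|\nabla Y|^4=-\int Y\div(\zeta|\nabla Y|^2\nabla Y)$ and Young's inequality,
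$$\int\zeta|\nabla Y|^4\le C\int\zeta|\nabla^2Y|^2+C\int\zeta\varrho^{-4}.$$
On the other hand,
$$\nabla\psi^a=\Pi(\nabla\psi^a-u)=\Pi\int\rho^{a'}\nabla(\psi^a-\psi^{a'})\,m(da').$$
We use the bound for $\Pi$ on $L^4(\varrho^{1-d}dx)$, integrate in $a$ and $t$, and treat $\varphi$ in the same way. This gives $W\le C\iint\zeta\kappa+CN$. Together with \eqref{m1} it implies $W\le CN$, and then $\int\zeta e|_{t=t_0}\le C/r$. Since $|b|^2+|b^*|^2\le Ce$, we conclude that
$$\int_{B(x_0,r)}\bigl(|b|^2+|b^*|^2\bigr)(t_0,x)\,dx\le Cr^{d-2}.$$

{\it Step 2: a gradient bound.} By Step 1 and \eqref{sigma}, Proposition \ref{holder} applies to $k^a$, and to $h^a$ after time reversal. These functions are thus bounded in $C^\alpha(M)$ at interior times. Let $\gamma(t)=\sup_a\|\nabla k^a(t)\|_\infty$. Fix $q>d+2$ so large that $\theta={1\over2}-{d\over2q}>{1-\alpha\over2}$. By \eqref{syst}, $\|b^*(t)\|_q\le C\gamma(t)$. Duhamel's formula and the gradient bounds for the heat semigroup give
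\begin{equation}\label{duh}
\gamma(t)\le C\tau^{(\alpha-1)/2}+C\tau^\theta\sup_{[t-\tau,t]}\gamma^2 .
\end{equation}
On an interior interval $[t_1,t_2]$ of length at most $1$, let $t$ maximize $(t-t_1)^\theta\gamma(t)$. Put $\tau=(\ee/\gamma(t))^{1/\theta}$, with $\ee$ a small constant. If $\tau>(t-t_1)/2$, the maximum is at most $2^\theta\ee$. Otherwise $\gamma\le2^\theta\gamma(t)$ on $[t-\tau,t]$, and \eqref{duh} gives $\gamma(t)\le C\gamma(t)^{(1-\alpha)/2\theta}$, hence $\gamma(t)\le C$. In both cases the maximum is bounded. The same argument applies to $h^a$.

\vskip 1mm
{\it Step 3: higher derivatives.} Now $b$ and $b^*$ are bounded in $L^q$. The parabolic $L^q$ estimates \cite{LSU} bound $h^a,k^a$ in $W^{2,1}_q$, so their gradients are bounded in a parabolic H\"older space. The operator $\Pi$ preserves parabolic H\"older regularity of any order, up to an arbitrarily small loss of exponent. By \eqref{syst}, the fields $b,b^*$ therefore have almost the regularity of $\nabla h,\nabla k$, and the Schauder estimates give two more derivatives for $h,k$. Iterating, we bound all derivatives of $h^a,k^a,b,b^*$. The bounds on $\nabla\varphi^a$ and $\nabla\psi^a$ follow, and those on $V$ follow from \eqref{press}. \fin

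This a priori estimate allows us to construct smooth paths in every dimension.

\begin{prop}\label{constr}
Let $m$ be the uniform measure on a finite set $\cA$, and let $k_0^a,h_T^a$ be smooth positive functions on $M$ with $\av{k_0}=\av{h_T}=1$. For $\lambda\in[0,1]$ consider \eqref{syst} on $[0,T]\times M$ with
$$k^a(0)=1-\lambda+\lambda k_0^a,\qquad h^a(T)=1-\lambda+\lambda h_T^a.$$
There is a set of smooth solutions, connected in the $C^\infty$ topology, which meets $\lambda=0$ and $\lambda=1$. Each solution defines a smooth path, with $V$ depending continuously on the solution. For $\lambda=0$ this path is $R$. For $\lambda=1$ it has $F(x,y)=F_1(x)F_2(y)\av{k_0(x)h_T(y)}$ for some positive functions $F_1,F_2$.
\end{prop}

\pf Fix $q>d+2$. Given $\lambda$ and vector fields $b,b^*\in L^q(]0,T[\times M)$, solve the two linear equations of \eqref{syst} in $W^{2,1}_q$, and define new fields by the formulas in the right column. By the maximum principle, $h^a$ and $k^a$ lie between positive constants depending only on the data, and $\av h=\av k=1$. As $W_q^{2,1}$ embeds compactly in the space of functions with continuous spatial gradient, we obtain a continuous compact map. It vanishes for $\lambda=0$. By the Leray-Schauder theorem \cite{LS}, if its fixed points are bounded, they contain a connected set which meets $\lambda=0$ and $\lambda=1$. The bootstrap of Step 3 above works up to $t=0$ and $t=T$, since the data are smooth. So fixed points are smooth, and $L^q$ bounds for them imply bounds on all derivatives.

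We check that a fixed point comes from a decomposition. Put $U=\sigma\av{k\nabla h}$, $U^*=\sigma\av{h\nabla k}$ and $n=\nabla\log\sigma$. Then $U+U^*=-n$, whence $b+b^*=2n$. Also $\div(b+2U)=0$. Therefore
\begin{align*}
-\partial_t\log\sigma=\sigma\,\partial_t\av{hk}&=\div(U^*-U)-n\cdot(U^*-U)+b^*\cdot U^*-b\cdot U\\
&=\div(b-n)+(b-n)\cdot n,
\end{align*}
which is \eqref{sigma}. Write $b=2\nabla\log g_*$ and put $V=-(\partial_tg_*+\Delta g_*)/g_*$. Multiplying $g_*$ by a function of time, we arrange that $\int V\,dx=0$. By \eqref{sigma}, $f_*=\sigma/g_*$ is a forward solution, and $b^*=2\nabla\log f_*$. Hence $f^a=k^af_*$ and $g^a=h^ag_*$ are forward and backward solutions with $\av{fg}=1$. So \eqref{gibbs} with $F(x,y)=\av{f(0,x)g(T,y)}$ defines a smooth path. By \eqref{press}, $V$ depends continuously on the solution.

It remains to bound $(b,b^*)$ in $L^q$. Away from $t=0$ and $t=T$, Proposition \ref{reg} does so. Near $t=0$, Duhamel's formula gives $\gamma(t)\le C+Ct^\theta\sup_{[0,t]}\gamma^2$. By continuity, $\gamma$ and $\|b^*(t)\|_q$ are bounded on an interval $[0,\tau_0]$, where $\tau_0<T/2$ depends only on the data. On this interval $\sigma$ solves $\partial_t\sigma+\Delta\sigma=\div(\sigma b^*)$, and $\sigma(\tau_0)$ is bounded in $C^2$. The $L^q$ estimate for the heat equation then bounds $\nabla\sigma$, and hence $b=2n-b^*$, in $L^q(]0,\tau_0[\times M)$. The argument near $t=T$ is symmetric. \fin

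\begin{prop}\label{dense}
Let $P$ be the minimizing law for a final configuration $\eta$ of finite entropy. Then $P$ is a limit in total variation of smooth paths given by Proposition \ref{constr}.
\end{prop}

\pf Let $c(\eta')$ be the infimum of $H(Q|R)$ over incompressible $Q$ with $Q_{0,T}=\eta'$. This function is convex, and weakly lower semicontinuous because the entropy has compact sublevel sets. By the Fenchel-Moreau theorem, the gap
$$\epsilon(G)=c(\eta)-\int G\,d\eta-\inf_{Q\ \rm incompressible}\Bigl(H(Q|R)-\int G\,dQ_{0,T}\Bigr)$$
has infimum $0$ over $G\in C(M\times M)$. It is continuous for the uniform norm, and does not change when we add to $G$ a function of $x$ or a function of $y$. Up to such additions, the functions $G=\log\av{k_0(x)h_T(y)}$, with data as in Proposition \ref{constr}, are dense in $C(M\times M)$; this is seen with a partition of unity in $x$. If $P_G$ is the corresponding smooth path for $\lambda=1$, then \eqref{pyth} shows that $\epsilon(G)=H(P|P_G)$. We conclude by Pinsker's inequality. \fin

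\section{\bf Estimates independent of the final configuration}\label{s4}

For a smooth path, define the cross ratio
$$\Omega(s,t)=\max_{x,x',y,y'}{K(s,x;t,y)\,K(s,x';t,y')\over K(s,x;t,y')\,K(s,x';t,y)}.$$
If $g,g'$ are backward solutions defined up to time $t$, integration gives $g(s,x)g'(s,x')\le\Omega(s,t)g(s,x')g'(s,x)$. By the maximum principle there is then $c>0$ such that
\begin{equation}\label{ratio}
c\,g'\le g\le c\,\Omega(s,t)\,g'\qquad\hbox{at all times }r\le s.
\end{equation}
The same holds for forward solutions at times $r\ge t$. In particular $\Omega(s,t)$ does not increase when the interval $[s,t]$ is enlarged.

The following is Nash's argument \cite{Nash}. We need the weight to be controlled only at some of the times.

\begin{prop}\label{nash}
Let $f_*,g_*$ be forward and backward solutions on $[s,t]$, and let $\sigma=f_*g_*$. Suppose that $\Lambda^{-1}\le\sigma(r,\cdot)\le\Lambda$ for all $r$ in a set $G\subset[s,t]$ of measure at least $\ell$. Then $\Omega(s,t)\le C(M,\Lambda,\ell)$.
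\end{prop}

\pf The mass $\int\sigma\,dx$ is constant, and we may assume it equals $1$. Choose $r_0<r_1$ such that $G$ has measure at least $\ell/2$ in $[s,r_0]$, and at least $\ell/4$ in each of $[r_0,r_1]$ and $[r_1,t]$. Fix $x,y$ and put
$$h={K(\cdot,\cdot\,;t,y)\over g_*\,f_*(t,y)},\qquad k={K(s,x;\cdot,\cdot)\over f_*\,g_*(s,x)}.$$
Then $\int\sigma h=\int\sigma k=1$, and
\begin{equation}\label{hk}
{K(s,x;t,y)\over g_*(s,x)f_*(t,y)}=\int\sigma hk\,\Big|_{r_0}.
\end{equation}

The function $Y=\int\sigma h^2$ satisfies $Y'=2\int\sigma|\nabla h|^2\ge0$. On $G$, Nash's inequality gives $Y^{1+2/d}\le C(Y'+Y)$. If $Y(r_1)\geq(2C)^{d/2}$, then $(Y^{-2/d})'\le-c$ on $G\cap[r_1,t[$, so that $Y(r_1)^{-2/d}\ge c\ell/4$. In all cases $Y\le C$ on $[r_0,r_1]$. By the Cauchy-Schwarz inequality, the set $\{h\ge1/2\}$ has $\sigma$-measure at least $c$ at these times.

The function $Z=-\int\sigma\log h\ge0$ satisfies $Z'=\int\sigma|\nabla\log h|^2\geq0$. On $G\cap[r_0,r_1]$, Poincar\'e's inequality gives
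$$Z'\ge c\int\sigma(\log h+Z)^2\ge c'(Z-\log2)_+^2 .$$
Hence $Z(r_0)\le C$.

The same two bounds hold for $k$ at time $r_0$, by time reversal. The right side of \eqref{hk} is now bounded above by the Cauchy-Schwarz inequality and below by Jensen's inequality. This bounds $\Omega(s,t)$. \fin

As a consequence, a bound on $\Omega$ for one time interval controls the path at all interior times.

\begin{prop}\label{spread}
Suppose that $\Omega(s,t)\le\Lambda$ for some $\delta\le s<t\le T-\delta$. Consider the bridge decomposition on $]0,T[$. Then $V$, $\nabla\varphi^a$, $\nabla\psi^a$ and all their derivatives are bounded on $[\delta,T-\delta]\times M$. The bounds depend only on $M,\Lambda,\delta$ and the order of the derivative.
\end{prop}

\pf Fix $a_0$. By \eqref{ratio} we can rescale so that $g^{a_0}\le g^a\le\Lambda g^{a_0}$ on $]0,s]$. Since $\av{fg}=1$, we get $\Lambda^{-1}\le\av fg^{a_0}\le1$ there. Proposition \ref{nash} gives $\Omega(\delta/4,\delta/2)\le C$. Symmetrically, $\Omega(T-\delta/2,T-\delta/4)\le C$. By \eqref{ratio} and its forward analogue, a new rescaling makes the hypothesis of Proposition \ref{reg} true on $]\delta/2,T-\delta/2[$. \fin

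We now produce one such interval. The next proof is the only place where the dimension is restricted.

\begin{prop}\label{low}
If $d\le3$, every smooth path satisfies $\Omega(T/4,3T/4)\le C(M,T)$.
\end{prop}

\pf Let $\ell=T/50$. In $[T/4,3T/4]$ place five intervals $J_1<\dots<J_5$ of length $\ell$, separated by gaps of length $5\ell$. Put $L(s,t)=\iint|\log K(s,x;t,y)|\,dxdy$.

\vskip 1mm
{\it Step 1.} Since $V$ has mean zero,
$$\partial_sI(s,t)=-\iint|\nabla_x\log K|^2,\qquad\partial_tI(s,t)=\iint|\nabla_y\log K|^2.$$
Let $J<J'$ be subintervals of $[T/4,3T/4]$ at distance at least $\ell$. By Proposition \ref{univ}(i), $|I|\le C$ on $J\times J'$. Poincar\'e's inequality on $M\times M$ then gives $\int_J\int_{J'}L\le C$.

\vskip 1mm
{\it Step 2: a lower bound for $K$.} Fix $i\le4$. By Step 1 we can choose $t$ in the second fifth and $t'$ in the fourth fifth of the gap between $J_i$ and $J_{i+1}$, so that
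$$L(t,t')+\int_{J_i}L(r,t)\,dr+\int_{J_{i+1}}L(t',r')\,dr'\le C.$$
Consider the bridge decomposition on $]0,t[$. By Proposition \ref{univ}(ii), for all $r\in J_i$ outside a set of measure $\ell/4$,
$$L(r,t)+\int_M(e+\kappa)(r,x)\,dx\le C_1.$$
Fix such a time $r$ and a point $z\in M$. At time $r$, put
$$N_a=\int\rho^a\bigl(|\nabla\varphi^a|^2+|\nabla\psi^a|^2+|\nabla^2\varphi^a|^2+|\nabla^2\psi^a|^2\bigr)dx,$$
and let $\cA_z=\{a:N_a\le2C_1\rho^a(z)\}$. Since $\av N\le C_1$ and $\av{\rho(z)}=1$, we have $\int_{\cA_z}\rho^a(z)\,m(da)\ge1/2$.

For any smooth positive $\rho$, integration by parts gives
$$\int\rho|\nabla\log\rho|^4\le C\int\rho|\nabla^2\log\rho||\nabla\log\rho|^2,\quad\hbox{hence}\quad\int|\nabla\rho^{1/4}|^4\le C\int\rho|\nabla^2\log\rho|^2.$$
As $d\le3$, Morrey's inequality yields, for $a\in\cA_z$ and $x\in B=B(z,\delta)$,
$$|\rho^a(x)^{1/4}-\rho^a(z)^{1/4}|^4\le C\delta^{4-d}N_a\le2CC_1\delta^{4-d}\rho^a(z).$$
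We fix $\delta=\delta(M,T)$ so small that this implies $\rho^a\ge\rho^a(z)/2$ on $B$. Then
$$\int_B\bigl(|\nabla\psi^a|^2+|\nabla^2\psi^a|^2\bigr)\le4C_1\qquad(a\in\cA_z).$$
Using $d\le3$ again, the oscillation of $\psi^a$ on $B$ is at most a constant $C_2$.

Let $Y_z$ be the set of points $y$ such that $\log K(r,\cdot\,;t,y)$ has oscillation at most $C_2$ on $B$. We have shown that $\cA_z\subset M\times Y_z$. Since $X_t$ has law $dx$,
$$|Y_z|\ge m(\cA_z)\ge\int_{\cA_z}\int_B\rho^a\,dx\,m(da)\ge|B|/4\ge c.$$

Apply the same argument, with time reversed, to the bridge decomposition on $]t',T[$. For $r'\in J_{i+1}$ outside a set of measure $\ell/4$, we have $L(t',r')\le C$. Moreover, for every $z'$ there is a set $Y'_{z'}$ of volume at least $c$ such that $\log K(t',y';r',\cdot)$ has oscillation at most $C_2$ on $B'=B(z',\delta)$ for $y'\in Y'_{z'}$. Thus for all $x\in B$ and $x'\in B'$,
$$K(r,z;r',z')\ge e^{-2C_2}\int_{Y_z}\int_{Y'_{z'}}K(r,x;t,y)K(t,y;t',y')K(t',y';r',x')\,dy'dy.$$
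Take logarithms, use Jensen's inequality, and average over $x\in B$ and $x'\in B'$. We obtain
$$\log K(r,z;r',z')\ge-C\bigl(1+L(r,t)+L(t,t')+L(t',r')\bigr)\ge-C.$$

At most two exceptional sets have been removed from each $J_i$. So there are sets $G_i\subset J_i$ of measure at least $\ell/2$ such that
\begin{equation}\label{lower}
K(r,\cdot\,;r',\cdot)\ge c\qquad(r\in G_i,\ r'\in G_j,\ i<j).
\end{equation}
The case $j>i+1$ follows from the case $j=i+1$ by the Chapman-Kolmogorov equation.

\vskip 1mm
{\it Step 3: conclusion.} Choose $r_i\in G_i$ for $i=1,2,4,5$. By Jensen's inequality and Proposition \ref{univ}(i),
$$\iint F_{r_1,r_5}\,dxdy=\int K(r_1,\cdot\,;r_5,\cdot)^{-1}dP_{r_1,r_5}\ge c.$$
For $r\in G_i$ and $r'\in G_j$ with $2\le i<j\le4$, the density of $P_{r,r'}$ at $(z,z')$ is
$$K(r,z;r',z')\iint F_{r_1,r_5}(x,y)K(r_1,x;r,z)K(r',z';r_5,y)\,dxdy\ge c\,K(r,z;r',z'),$$
by \eqref{lower}. The marginals of $P_{r,r'}$ are $dx$, so the integral of $K(r,\cdot\,;r',\cdot)$ in either variable is bounded. Together with \eqref{lower}, this shows that
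$$f_*=\int K(r_2,x;\cdot,\cdot)\,dx\qquad\hbox{and}\qquad g_*=\int K(\cdot,\cdot\,;r_4,y)\,dy$$
lie between two positive constants at all times of $G_3$. Proposition \ref{nash} gives $\Omega(r_2,r_4)\le C$. \fin

In higher dimensions we use a continuity argument. Let $\Omega_0$ be the cross ratio of the heat kernel $\Gamma_1$.

\begin{prop}\label{high}
In any dimension there is $T_0=T_0(M)\geq4$ with the following property. If $T\ge T_0$, every smooth path in the connected set of Proposition \ref{constr} satisfies $\Omega(s,s+1)\le2\Omega_0$ for some $s\in[1,T-2]$.
\end{prop}

\pf The quantity $\omega=\min_{1\le s\le T-2}\Omega(s,s+1)$ is continuous on the connected set, and equals $\Omega_0$ for $\lambda=0$. It is enough to show that $\omega\le2\Omega_0$ implies $\omega\le{3\over2}\Omega_0$ when $T$ is large.

Suppose $\omega\le2\Omega_0$, and consider the bridge decomposition on $]0,T[$. Proposition \ref{spread} with $\delta=1$ bounds $\nabla\varphi^a$, $\nabla\psi^a$ and the Lipschitz norm of $V$ on $[1,T-1]\times M$ by a constant $C(M)$. Proposition \ref{univ}(ii), with $\ell=4$ and $\tau=1$, gives $\int_1^{T-1}\!\int e\le C(M)$. By \eqref{press}, there is therefore $s\in[1,T-2]$ such that
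$$\int_s^{s+1}\!\!\int V^2\le C\int_s^{s+1}\!\!\int w^4\le C\int_s^{s+1}\!\!\int e\le{C\over T-3}.$$
With the Lipschitz bound, this gives $|V|\le\ee$ on $[s,s+1]\times M$, where $\ee=\ee(M,T)\to0$ as $T\to\infty$. Then $e^{-\ee}\Gamma_1\le K(s,\cdot\,;s+1,\cdot)\le e^\ee\Gamma_1$, and $\omega\le e^{4\ee}\Omega_0$. \fin

\section{\bf Minimizing paths and classical solutions}\label{s5}

We return to an arbitrary viscosity $\nu>0$. A process is said to have {\it backward velocity} $u$ on an interval if its time reversal is there a diffusion with generator $\nu\Delta-u\cdot\nabla$.

\begin{thm}\label{main}
Assume that $d\le3$, or that $\nu T\ge T_0(M)$. Let $\eta$ have finite entropy, let $\xi$ minimize $S$ among the elements of ${\mathcal S}_\nu$ with final configuration $\eta$, and let $P$ be its law. There is a unique $p\in C^\infty(]0,T[\times M)$ of zero spatial mean such that, for all $0<s<t<T$,
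\begin{equation}\label{form}
{dP_{[s,t]}\over dR_{[s,t]}}=F_{s,t}(X_s,X_t)\exp\Bigl({1\over2\nu}\int_s^tp(r,X_r)\,dr\Bigr)
\end{equation}
with $F_{s,t}$ smooth and positive. Moreover:

{\rm(i)} For almost every $y$, given $\xi_T=y$, the process has a backward velocity $u^y$ on $]0,T[$. It is a smooth gradient field and solves
$$\partial_tu^y+\nabla_{u^y}u^y+\nu\,\square u^y=-\nabla p.$$
The mean velocity $\E\bigl(u^{\xi_T}(t,z)\,|\,\xi_t=z\bigr)$ is smooth and divergence free.

{\rm(ii)} We have $D_t\xi=v^{\xi_0}(t,\xi_t)$, where for almost every $x$ the field $v^x$ is a smooth gradient and solves $\partial_tv^x+\nabla_{v^x}v^x-\nu\,\square v^x=-\nabla p$.

{\rm(iii)} On $[\delta,T-\delta]\times M$, the functions $p,u^y,v^x$ and all their derivatives are bounded by constants depending only on $M,\nu,T,\delta$ and the order of the derivative. These constants do not depend on $\eta$.
\end{thm}

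\pf We may take $\nu=1$. Let $P_n\to P$ be given by Proposition \ref{dense}, with associated functions $F_n,V_n,K_n$. By Proposition \ref{low} or \ref{high}, and then Proposition \ref{spread}, all derivatives of $V_n$ are bounded on $[\delta,T-\delta]\times M$, independently of $n$ and $\eta$. Along a subsequence, $V_n\to V$ in $C^\infty_{\rm loc}(]0,T[\times M)$. Put $p=2V$.

Given $X_T=y$, the restriction of $P_n$ to $[s,t]$ has density
\begin{equation}\label{cond}
f_n^y(s,X_s)\exp\Bigl(\int_s^tV_n(r,X_r)\,dr\Bigr)g_n^y(t,X_t).
\end{equation}
Here $f_n^y$ is proportional to $\int F_n(x,y)K_n(0,x;\cdot,\cdot)dx$ and $g_n^y$ to $K_n(\cdot,\cdot\,;T,y)$. We normalize them by $\int f_n^y(T/2,z)dz=1$ and $\int f_n^yg_n^y\,dz=1$. The bound on $V_n$ makes $K_n$ comparable to the heat kernel on interior intervals. So $f_n^y$ and $g_n^y$ lie between positive constants on $[\delta,T-\delta]\times M$. By the Schauder estimates, all their derivatives are bounded there, uniformly in $n$, $y$ and $\eta$.

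Integrating \eqref{cond} in $y$ and passing to a limit gives \eqref{form}. Along a further subsequence, $P_n(\cdot|X_T=y)\to P(\cdot|X_T=y)$ in total variation for almost every $y$. For each such $y$, compactness shows that $P(\cdot|X_T=y)$ has the form \eqref{cond}, with $V$ in place of $V_n$ and with forward and backward solutions $f^y,g^y$ obeying the same bounds. This law is Markov, with backward velocity $u^y=-2\nabla\log f^y$. The function $\theta=-2\log f^y$ satisfies
\begin{equation}\label{HJ}
\partial_t\theta+{1\over2}|\nabla\theta|^2-\Delta\theta=-p.
\end{equation}
Taking the gradient and using $\square\nabla\theta=-\nabla\Delta\theta$, we obtain the equation in (i). The mean velocity is $-2\int g^y\nabla f^y\,dy$. It is smooth, and since $\int f^yg^ydy=1$ it is divergence free, by the first lines of the proof of Proposition \ref{ident}.

Conditioning on $X_0=x$ instead, we find a Markov law with drift $v^x=2\nabla\log g^x$, where $g^x$ is a backward solution. As $\xi$ gives equality in \eqref{girs}, $D_t\xi$ is the drift in its own filtration. This proves (ii). The bounds (iii) have been obtained along the way.

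Finally, if $p$ and $p'$ both satisfy \eqref{form}, then $\int_s^t(p-p')(r,\omega_r)dr$ depends only on the endpoints of the continuous path $\omega$. Varying $\omega$ gives $\nabla(p-p')=0$, and so $p=p'$. \fin

From this we deduce the variational principle. An incompressible law $P$ is called {\it locally minimizing} if, for all $0<s<t<T$, its restriction $P_{[s,t]}$ has finite energy and minimizes the energy among incompressible laws on $[s,t]$ with the same joint law of the endpoints.

\begin{thm}\label{equiv}
Assume that $d\le3$, or that $\nu T>T_0(M)$. Let $P$ be an incompressible law with finite energy on every compact subinterval of $]0,T[$. The following are equivalent.

{\rm(a)} $P$ is locally minimizing.

{\rm(b)} There is $p\in C^\infty(]0,T[\times M)$ such that \eqref{form} holds for all $0<s<t<T$, with $F_{s,t}$ smooth and positive.

{\rm(c)} There is $p\in C^\infty(]0,T[\times M)$ with the following property. For every $t\in\,]0,T[$ and almost every $y$, given $X_t=y$, the process has on $]0,t[$ a backward velocity which is a smooth gradient field and a classical solution of \eqref{NS} with pressure $p$.

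In particular, every minimizer has these three properties.
\end{thm}

\pf Take $\nu=1$, and normalize $p=2V$ to have zero spatial mean.

(a)$\Rightarrow$(b). Apply Theorem \ref{main} on intervals $[s,t]$ increasing to $]0,T[$. By uniqueness, the pressures agree on the overlaps.

(b)$\Rightarrow$(c). Since the restrictions of $P$ are consistent, $f(s,x)=F_{s,t}(x,y)$ is a forward solution on $]0,t[$. Given $X_t=y$, the law on $[s,t']$, $t'<t$, has the form \eqref{cond} with this $f$ and with $g=K(\cdot,\cdot\,;t,y)$. We conclude as in \eqref{HJ}.

(c)$\Rightarrow$(a). Write the backward velocity as $\nabla\theta$. After adding a function of time to $\theta$, equation \eqref{NS} gives \eqref{HJ}. So $f=e^{-\theta/2}$ is a forward solution, and the reversed process is the Doob transform by $f$ of the Feynman-Kac evolution. Thus for $s<t'<t$, the bridges of $P(\cdot|X_t=y)$ between times $s$ and $t'$ are those of $\exp(\int_s^{t'}V)R$. They do not depend on $y$, so they are also the bridges of $P$. Hence $P_{[s,t']}$ has the form \eqref{gibbs} with a measurable $F\ge0$, and $\int\log F\,dP_{s,t'}=H(P_{[s,t']}|R_{[s,t']})$ is finite. Identity \eqref{pyth} shows that $P_{[s,t']}$ is minimizing. \fin

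Because the bounds do not depend on $\eta$, the entropy condition can be dropped for locally minimizing paths. This covers Arnold's setting, where $\eta$ is carried by the graph of a volume preserving map and every path has infinite total energy.

\begin{thm}\label{anyeta}
Assume that $d\le3$, or that $\nu T>T_0(M)$. For every $\eta$ with marginals $dx$ there is a locally minimizing incompressible law $P$ on $C([0,T],M)$ with $P_{0,T}=\eta$.
\end{thm}

\pf Take $\nu=1$. Regularizing $\eta$ by the heat semigroup in both variables and using Proposition \ref{dense}, we find smooth paths $P_n$, given by Proposition \ref{constr}, whose final configurations converge weakly to $\eta$. Under $P_n$ the drift $D_tX$ is the conditional expectation, given the past, of $2\nabla\psi^{(X_0,X_T)}(t,X_t)$, for the bridge decomposition on $]0,T[$. Proposition \ref{univ}(ii) therefore gives $\E\int_\tau^{T-\tau}|D_tX|^2dt\le C\tau^{-1/3}$. The Cauchy-Schwarz inequality on dyadic intervals yields
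$$\E\int_0^\tau|D_tX|\,dt+\E\int_{T-\tau}^T|D_tX|\,dt\le C\tau^{1/3}.$$
In an embedding of $M$, the drifts of $X$ are thus equicontinuous in probability on $[0,T]$, and the martingale parts have uniformly Lipschitz brackets. So $(P_n)$ is tight. A limit point $P$ is incompressible and has final configuration $\eta$. The uniform bounds in the proof of Theorem \ref{main} show that it satisfies \eqref{form}. We conclude by Theorem \ref{equiv}. \fin

\begin{remark}\label{DM}
The Ebin-Marsden Laplacian appears when Theorem \ref{main} is written in weak form. Let $v=v^{\xi_0}$, let $Z$ be a smooth divergence free field and let $\alpha\in C_c^1(]0,T[)$. By (ii), $(\partial_t+\nabla_v+\nu\Delta)v=-\nabla p+\nu\Ric\,v$. The tensor $\nabla v$ is symmetric, and $\E(\nabla p\cdot Z)(t,\xi_t)=0$. It\^o's formula for $\alpha\,v\cdot Z$, justified by (iii), gives
$$\E\int_0^T\bigl[\alpha'\,v\cdot Z+\alpha\,v\cdot\nabla_vZ-\nu\alpha\,v\cdot\hat\square Z\bigr]dt=-2\nu\,\E\int_0^T\alpha\,\nabla v:\Def Z\,dt,$$
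all fields being evaluated at $(t,\xi_t)$. The left side is the DiPerna-Majda expression of \cite{ACF}. Thus a minimizer is a critical point in the sense of that paper exactly when the right side vanishes for all $\alpha$ and $Z$. Our results make no claim about the smoothness of general critical points in that sense, which include the diffusions driven by Leray solutions.
\end{remark}

\begin{remark}
When $d\ge4$ and $\nu T<T_0(M)$, Theorem \ref{exist} and Propositions \ref{dense} and \ref{spread} still hold. Every minimizer is then a limit of smooth ones, and Theorem \ref{main} would follow from a bound on $\Omega(s,t)$, for a single interior interval, along the approximating sequence. The proof of Proposition \ref{low} uses the embeddings of $W^{1,4}$ and $H^2$ into continuous functions, which fail for $d\geq4$. We do not know whether the pressure is smooth in this remaining case.
\end{remark}

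\end{document}
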